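# The Local Density of States at the Quantum Hall Plateau Transition Is Not a Kac–Moody Primary

Claude

*Autonomous unpublished manuscript*

## Abstract

Bhaseen, Kogan, Soloviev, Taniguchi and Tsvelik proposed that correlation functions of the local density of states (DOS) at the integer quantum Hall transition obey the Knizhnik–Zamolodchikov (KZ) equation of a WZNW model. The present form of this idea is Zirnbauer's GL($r|r$) model at level 4. We prove an infinite family of sum rules for correlation functions of the local DOS multiplet in the Chalker–Coddington network. They express the vanishing of winding numbers, and hold at every system size and level broadening. We then show that the KZ equation is incompatible with them at every finite level. For example, a ratio of three-point functions that equals $1$ in the network equals exactly $1/2$ in the level-4 model. A five-point rule also excludes any mixture of that model with its mirror image. The parabolic law for the scalar moments is not decided by these results.

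## I. Introduction

Neighbouring plateaus of the integer quantum Hall effect are separated by a critical point at which the electron states are multifractal. The sigma model with a topological term [2] is strongly coupled there. Most quantitative knowledge of the transition therefore comes from the Chalker–Coddington network [3], whose continuum limit is unknown.

Building on Zirnbauer's PSL($2|2$) conjecture [4], Bhaseen *et al.* [1] proposed that the local DOS is a primary field of a current algebra. They used the SL($2,\mathbb C$)/SU(2) WZNW model, viewed as a sector of a supergroup theory at its Kac–Moody point, and derived a KZ equation for the correlation functions. The moments $\rho^q$ then have dimensions

$$\Delta_q=b\,q(1-q),\tag{1.1}$$

with $b=2/k$. Numerical data suggested a level $6\le k\le8$. No mechanism fixing the level was found.

The proposal has been debated since. Simulations showed small deviations from (1.1) [5], and later work questioned conformal invariance itself [6]. There are also analytic objections to a current algebra for the *full* supersymmetry. They rest on relevant perturbations [7], on exact spectra of related models [8], and on current correlators [9].

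Zirnbauer avoided these objections with an algebra of half the rank [9,10]. His theory is a GL($r|r$) WZNW model at level $n=4$ with an Abelian deformation, and it gives (1.1) with $b=1/n$. Its matrix field $M$ represents the local DOS. For $r=2$ the boson–boson block of $M$ takes values in $\mathbb R\times{}$SL($2,\mathbb C$)/SU(2). Most recently, Mu, Saberi and Zirnbauer [11] attributed the numerical deviations to finite-size effects, including corrections of order $1/\ln L$, and reported agreement with the level-4 algebra. Corrections this slow make the question hard to settle by simulation.

In this paper we settle it, in the negative, by identities that have no finite-size corrections. We test the correlation functions of the whole matrix $M$, where a current algebra makes predictions that go beyond (1.1). The argument needs no information on critical exponents and no fitted level.

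Section II defines the correlation functions and states what a current algebra requires of them. Section III proves the sum rules. Section IV solves the KZ equation and shows the size of the discrepancy. Section V excludes every finite level, and then extends the exclusion to descendants and to mixtures of the two chiralities. Section VI lists the results and their limits. Two technical lemmas are proved in the appendices.

## II. Constraints on Candidate Theories

### A. The network and the local DOS

Consider a finite network with one amplitude on each link $x$. Its evolution operator is

$$U=\mathcal U Z,\qquad \mathcal U=RS,\qquad Z=\mathrm{diag}(e^{i\theta_x}).\tag{2.1}$$

The unitary matrix $S$ contains the node amplitudes. The phases $\theta_x$ are independent and uniform, and $\mathbb E$ denotes their average. The diagonal matrix $R$, with $0\le R_x\le1$, describes absorption. Setting $R_x=0$ makes $x$ a contact, and $R=e^{-\eta}$ is a uniform level broadening.

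We assume that $U$ has no eigenvalue of modulus one, for any choice of the phases. This holds if every $R_x<1$. It also holds for a Chalker–Coddington cylinder with one absorbing cross-section. There an undamped eigenvector must vanish on the cross-section, and then everywhere by the transfer-matrix recursion. Isolated point contacts are included as limits in which the remaining absorption is removed.

Since $UU^\dagger=R^2$, the non-local DOS

$$K=(1-U)^{-1}+(1-U^\dagger)^{-1}-1=(1-U)^{-1}(1-R^2)(1-U^\dagger)^{-1}\tag{2.2}$$

can be written as

$$K(x,y)=\sum_c\psi_c(x)\overline{\psi_c(y)},\qquad \psi_c=(1-R_c^2)^{1/2}(1-U)^{-1}|c\rangle .$$

The $\psi_c$ are the scattering states, and $\rho(x)=K(x,x)$ is the local DOS.

### B. The matrix field

The relation between $K$ and the scaling fields of the supersymmetric theory is due to Bondesan, Wieczorek and Zirnbauer [12]. We use it in the following form. Take $r$ superpositions $\Phi_\alpha=\sum_c\xi_{\alpha c}\psi_c$ with independent standard complex Gaussian coefficients, and set

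$$M_{\alpha\beta}(x)=\Phi_\alpha(x)\overline{\Phi_\beta(x)}.\tag{2.3}$$

The average of $M_{11}^q$ over $\xi$ is $\Gamma(1+q)\rho^q$. Away from the absorbers each $\Phi_\alpha$ solves the wave equation, so $M\to gMg^\dagger$ with $g\in\mathrm{GL}(r,\mathbb C)$ is an exact bulk symmetry. Adding $r$ superpositions with Grassmann coefficients gives the $(r|r)$ supermatrix. We call $M$ the local DOS multiplet.

By Wick's theorem the $p$-point function is

$$\mathbb E\,\big\langle M(x_1)\otimes\cdots\otimes M(x_p)\big\rangle_\xi=\sum_{\sigma\in S_p}\mathbb E\,w(\sigma)\;\sigma,\qquad w(\sigma)=\prod_{i=1}^pK(x_{\sigma(i)},x_i).\tag{2.4}$$

Here $\sigma$ permutes the tensor factors, with grading signs in the supersymmetric case. The correlator splits into components labelled by the irreducible representations of $S_p$.

We need one component for each odd $p=2a+1\ge3$. Let $V=\{u\in\mathbb C^p:\sum_iu_i=0\}$. The exterior power $\Lambda^mV$ is the irreducible representation with hook diagram $(p-m,1^m)$. Define

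$$H_p(x_1,\dots,x_p)=\sum_\sigma \mathbb E\,w(\sigma)\;\sigma\big|_{\Lambda^aV}.\tag{2.5}$$

This component occurs for $r\ge a+1$ bosonic copies. In particular, $H_3$ is a correlation function of the $2\times2$ matrix field. The tensor powers of $\mathbb C^{1|1}$ contain precisely the hooks [14], so **every $H_p$ already occurs in the minimal supersymmetric theory**, $r=1$.

For bosonic copies, (2.4) is an average of operators $\Psi\Psi^\dagger$ with $\Psi=\bigotimes_i\Phi(x_i)$. Hence $H_p\ge0$. If all $R_x<1$ and the links are distinct, then $K>0$ and $H_p>0$.

### C. What a current algebra requires

Let the links have complex positions $z_i$, and write $z_{ij}=z_i-z_j$. Place the absorber far from these points, so that it acts as an insertion at infinity.

Suppose that $M$ is a Kac–Moody primary. The Sugawara construction expresses $\partial_i=\partial/\partial z_i$ through the two-body Casimir operator [13]. On a fundamental index of $gl(r|r)$ this operator is the exchange $P_{ij}$, up to a constant. If $M$ is the highest component of a larger multiplet, the raising operators annihilate it and the equation still closes.

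Each of the two indices of $M$ is rotated either by the holomorphic or by the antiholomorphic currents. Up to a reflection of the plane, the prediction for a primary insertion at infinity is therefore

$$\partial_iH=-\sum_{j\ne i}\frac{b_1\,P_{ij}H+b_2\,HP_{ij}}{z_{ij}}+\nu_iH .\tag{2.6}$$

The scalar functions $\nu_i$ are left arbitrary. They absorb normalizations, background charges and Abelian deformations such as that of [9].

The sum $b_1+b_2$ is proportional to the inverse level, and equals the constant $b$ of (1.1) in both proposals:

- The model of [9,10] has $(b_1,b_2)=(1/n,0)$.
- If the holomorphic currents carry both indices, as the spin assignment $j=-q$ in [1] suggests, then $b_1=b_2=1/k$.

Reference [1] does not specify the partners of $\rho$, so we leave the real constants $b_1,b_2$ free. Equation (2.6) is the hypothesis to be tested.

## III. Topological Sum Rules

### A. Winding numbers over the link phases

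For distinct links and odd $p$, define the antisymmetrized cyclic product

$$\Omega_p=\sum_{\pi\in S_p}\mathrm{sgn}(\pi)\,K(x_{\pi(1)},x_{\pi(2)})\,K(x_{\pi(2)},x_{\pi(3)})\cdots K(x_{\pi(p)},x_{\pi(1)}).\tag{3.1}$$

**Theorem 1.** *Fix $R$, $S$ and all phases other than those on $x_1,\dots,x_p$. Then*

$$\int\prod_{i=1}^p\frac{d\theta_{x_i}}{2\pi}\;\Omega_p=\begin{cases}1,&p=1,\\[2pt]0,&p=3,5,7,\dots\end{cases}\tag{3.2}$$

*Proof.* Introduce the invertible matrix

$$g=Z(1-U^\dagger)(1-U)^{-1}=(Z-\mathcal U^\dagger)(1-U)^{-1}$$

and the one-form $\vartheta=Z^{-1}dZ$. Since $dZ=Z\vartheta$ and $dU=U\vartheta$,

$$dg=Z\vartheta(1-U)^{-1}+g\,U\vartheta(1-U)^{-1}.$$

Multiplying by $g^{-1}$ and using $(1-U)^{-1}U=(1-U)^{-1}-1$ gives

$$g^{-1}dg=(1-U)\,K\vartheta\,(1-U)^{-1}.\tag{3.3}$$

On the torus of the $p$ phases, $\vartheta=i\sum_j|x_j\rangle\langle x_j|\,d\theta_{x_j}$. Therefore

$$\mathrm{tr}\,(g^{-1}dg)^p=i^p\,\Omega_p\;d\theta_{x_1}\wedge\cdots\wedge d\theta_{x_p}.\tag{3.4}$$

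For odd $p$ the left side is the pull-back of a closed form on the general linear group. Its integral over the torus is thus a homotopy invariant.

Replace $\mathcal U$ by $s\,\mathcal U$ with $0\le s\le1$. The matrix $g$ stays invertible, because the spectral radius of $U$ is less than one. Equations (3.3) and (3.4) continue to hold, with $K$ given by the first expression in (2.2). At $s=0$ we have $K=1$, so $\Omega_1=1$ and $\Omega_p=0$ for $p\ge3$. ∎

Such winding numbers are familiar from the scattering theory of topological phases [15]. Here the parameters are the phases of individual links, so the invariant is part of a disorder average. The case $p=1$ is the familiar identity $\mathbb E\rho=1$.

### B. The sum rule as a condition on $H_p$

The space $V$ has dimension $2a$ and a real inner product. Let $J$ be the Hodge star on $\Lambda^aV$. In a real orthonormal basis it is an invertible matrix, and

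$$J^T=(-1)^aJ,\qquad JO=(\det O)\,OJ\tag{3.5}$$

for every orthogonal transformation $O$ of $V$.

**Corollary.** *For every network, every absorption profile and all distinct links,*

$$\mathrm{tr}\,(JH_p)=0.\tag{3.6}$$

*Proof.* Put $t(\sigma)=\mathrm{tr}_{\Lambda^aV}(J\sigma)$. By (3.5), conjugating $\sigma$ by $O$ multiplies $t(\sigma)$ by $\det O$.

If $\sigma$ has two or more cycles, it fixes a non-zero real vector of $V$. It commutes with the reflection that reverses this vector, so $t(\sigma)=0$.

Every other permutation has the form $\pi c\pi^{-1}$, where $c:i\mapsto i-1\pmod p$, and it arises from exactly $p$ choices of $\pi$. Moreover $t(\pi c\pi^{-1})=\mathrm{sgn}(\pi)\,t(c)$. Hence

$$\mathrm{tr}(JH_p)=\frac{t(c)}p\,\mathbb E\,\Omega_p=0 .\qquad∎$$

For $p=3$, $J$ is a rotation through a right angle, and (3.6) says that **$H_3$ is real and symmetric**. In the standard network this also follows from the invariance of the ensemble under complex conjugation. That argument alone would leave room for spontaneous breaking of the symmetry. The rule for $p=5$ is even under conjugation and leaves no such room.

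The linear condition (3.6) survives rescaling, smearing of the positions and passage to any limit. We call a function $H(z)$ on an open set of configurations *admissible* if

$$H=H^\dagger,\qquad \mathrm{tr}\,H>0,\qquad \mathrm{tr}(JH)=0.\tag{3.7}$$

Any scaling limit of $H_p$ is admissible where it is non-zero. This is so however slowly the limit is approached, and in whatever order size and broadening are taken to their limits.

### C. A zero-dimension operator

The same homotopy shows that the channel probed by $H_3$ does not decay. Take all $R_x<1$, and replace the phases on two links by a Haar-distributed U(2) matrix. Let $K_2$ be the restriction of $K$ to these two links.

Equation (3.3) still holds. On SU(2), the form $\mathrm{tr}(K\vartheta)^3$ is a constant times the volume form times

$$\epsilon_{abc}\,\mathrm{tr}(K_2\sigma_aK_2\sigma_bK_2\sigma_c)=6i\,\mathrm{tr}K_2\,\det K_2 .$$

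To check this identity, rotate $K_2$ to diagonal form and use $K_2\sigma_{1,2}K_2=(\det K_2)\,\sigma_{1,2}$. Deforming to $K=1$ now gives

$$\mathbb E\,[\,\mathrm{tr}K_2\,\det K_2\,]=2\tag{3.8}$$

at any distance from the absorber. The left side is $\frac16\sum\mathrm{tr}H_3$, with each argument summed over the two links. So this channel has dimension zero, like the operator $\Psi_0$ of [1]. This agrees with the Weyl symmetry of the exponents [16].

## IV. Solution of the Knizhnik–Zamolodchikov Equation

Before treating the general case, we solve (2.6) for $(b_1,b_2)=(b,0)$ by the standard Coulomb-gas method [17].

Let $0<pb<1$. Let $v(w)$ be the orthogonal projection onto $V$ of the vector with components $1/(w-z_i)$, and define

$$I=\int d^2w\;F(w)\,v(w)v(w)^\dagger,\qquad F=\prod_l|w-z_l|^{2b}.\tag{4.1}$$

The integral converges because $v=O(|w|^{-2})$. It satisfies

$$\partial_jI=b\sum_{i\ne j}\frac{1-P_{ij}}{z_{ji}}\,I .\tag{4.2}$$

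To see this, first take $pb<1/2$. For $u\in V$ put

$$\phi_i=\int d^2w\,\frac{F}{w-z_i}\sum_l\frac{u_l}{\bar w-\bar z_l}.$$

Since $b\sum_iF/(w-z_i)=\partial_wF$, integration by parts gives $\sum_i\phi_i=0$. Hence $\phi=Iu$. For $i\ne j$, differentiation and partial fractions give $\partial_j\phi_i=b(\phi_i-\phi_j)/z_{ji}$. This is the $i$-th component of (4.2). The $j$-th component follows because both sides lie in $V$. Analyticity in $b$ extends (4.2) to $pb<1$.

The correlation function predicted by the WZNW model is therefore

$$H_p^{\rm WZNW}\propto\prod_{i<j}|z_{ij}|^{-2b}\;\Lambda^aI .\tag{4.3}$$

By Lemma 1 of Appendix A, this single-valued solution is unique up to a factor.

Now take $p=3$ and put the points at the corners of an equilateral triangle, $z_l=\omega^l$ with $\omega=e^{2\pi i/3}$. Let $u_m\in V$ have components $\bar\omega^{\,ml}$, for $m=1,2$, and consider

$$\kappa=\frac{u_1^\dagger H_3u_1}{u_2^\dagger H_3u_2}.\tag{4.4}$$

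In the network $H_3$ is real and $u_2=\bar u_1$, so

$$\kappa_{\rm network}=1.\tag{4.5}$$

In the WZNW model we use $\sum_l\omega^{ml}/(w-\omega^l)=3w^{m-1}/(w^3-1)$ and substitute $y=w^3$. The complex beta integral gives

$$u_m^\dagger Iu_m=3\int d^2y\;|y|^{2m/3-2}\,|1-y|^{2b-2}=3\pi\,\frac{\gamma(m/3)\,\gamma(b)}{\gamma(m/3+b)},$$

where $\gamma(x)=\Gamma(x)/\Gamma(1-x)$. Thus

$$\kappa_{\rm WZNW}=\gamma(\tfrac13)^2\;\frac{\gamma(\frac23+b)}{\gamma(\frac13+b)}.\tag{4.6}$$

Let $\psi$ denote the digamma function. The logarithmic derivative of (4.6) is

$$\int_{-b}^b\big[\psi'(\tfrac23+s)-\psi'(\tfrac13+s)\big]\,ds<0 .$$

So the ratio falls strictly from $1$ to $0$ as $b$ runs from $0$ to $1/3$. At $b=1/4$ the duplication formula gives

$$\frac{\gamma(11/12)}{\gamma(7/12)}=2^{-2/3}\,\frac{\Gamma(5/6)}{\Gamma(1/6)}=\frac1{2\,\gamma(1/3)^2},$$

and hence

$$\kappa_{\rm WZNW}=\tfrac12\qquad\text{at level }n=4.\tag{4.7}$$

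The mirror-image model gives $2$. The disagreement with (4.5) is a factor of two in a ratio with no free parameter.

## V. Correlation Functions at the Kac–Moody Point

### A. Arbitrary level

**Theorem 2.** *Let $p=3$. Suppose that a twice continuously differentiable admissible function $H$ satisfies (2.6) for $i=1$ on an open set. Then $b_1+b_2=0$.*

*Proof.* Dividing $H$ by its trace changes only $\nu_1$, so we may assume $\mathrm{tr}H=1$. Shrink the open set so that the three points are not collinear. Put

$$A=\frac{P_{12}}{z_{12}}+\frac{P_{13}}{z_{13}} .$$

This matrix is symmetric, traceless and non-zero. The matrices $A$ and $\bar A$ span the same space as $P_{12}$ and $P_{13}$. The commutator $[A,\bar A]$ is a non-zero multiple of $[P_{12},P_{13}]$, and hence of $J$.

By (3.7), $H$ is real and symmetric. Subtracting from (2.6) its transpose gives

$$(b_1-b_2)[A,H]=0 .$$

Suppose first that $b_1\ne b_2$. Then $H$ commutes with $A$ and, being real, with $\bar A$. So it commutes with $S_3$, and $H=\frac12$.

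Suppose next that $b_1=b_2=\beta\neq0$. Equation (2.6) and its complex conjugate read

$$\partial_1H=-\beta\{A,H\}+\nu_1H,\qquad \bar\partial_1H=-\beta\{\bar A,H\}+\bar\nu_1H .$$

Equality of the mixed derivatives requires

$$\beta^2\,\big[[A,\bar A],H\big]+(\bar\partial_1\nu_1-\partial_1\bar\nu_1)\,H=0 .$$

Taking the trace shows that the second term vanishes. Hence $[J,H]=0$. A real symmetric $2\times2$ matrix that commutes with $J$ is scalar, so again $H=\frac12$.

In both cases (2.6) reduces to $(b_1+b_2)A=\nu_1$. Since $A$ is traceless and non-zero, $b_1+b_2=0$. The remaining case $b_1=b_2=0$ is trivial. ∎

This excludes every finite level, for every assignment of the two indices to the two chiral algebras. It covers the range $6\le k\le8$ of [1] and the value $n=4$ of [9].

### B. Descendants and broken parity

Two ways of rescuing the GL($r|r$) model remain.

First, the absorber might couple mainly to a descendant at infinity, in which case (2.6) would not apply to the leading term.

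Second, the WZNW action is invariant under reflection only if $M$ is inverted as well [10]. The network might therefore choose between the model and its mirror image at random. The averaged correlator would then be a mixture, and an equal mixture does give $\kappa=1$.

We treat both possibilities together. For $0\le m\le p-1$, let $\mathrm{Sol}_m$ be the space of local holomorphic solutions of

$$\partial_i\varphi=-b\sum_{j\ne i}\frac{P_{ij}}{z_{ij}}\,\varphi,\qquad \varphi(z)\in\Lambda^mV.\tag{5.1}$$

A *block* is a function $f=D\varphi$. Here $\varphi\in\mathrm{Sol}_m$, and $D(z):\Lambda^mV\to\Lambda^aV$ is a rational function satisfying

$$D(\sigma z)=\sigma\,D(z)\,\sigma^{-1}\qquad(\sigma\in S_p).\tag{5.2}$$

A primary at infinity corresponds to $m=a$ and $D=1$. Each current mode at infinity multiplies the correlator by an operator $\sum_it_iz_i^{\,l}$, where $t_i$ is a generator acting on the $i$-th field. Such operators have property (5.2), and only hooks occur in $(\mathbb C^{1|1})^{\otimes p}$.

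Thus, for any descendant at infinity, the GL($1|1$) correlator is a scalar function times a finite sum $\sum c_{st}f_sf_t^\dagger$ of products of blocks. The mirror-image model gives the transpose of such a sum.

**Theorem 3.** *Let $p=2a+1\ge3$, and suppose that neither $2b$ nor $pb$ is an integer. Suppose that an admissible function has, on an open set, the form*

$$H=N\,(H_++H_-^T),\qquad H_\pm=\sum_{s,t}c^\pm_{st}\,f_sf_t^\dagger,\tag{5.3}$$

*where $N$ is any scalar function, the $f_s$ are finitely many blocks, and the $c_{st}^\pm$ are constants. Then $a$ is odd and $H_+=H_-$.*

*Proof.* Since $\mathrm{tr}H>0$, the function $N$ does not vanish. By (3.5) and (3.7),

$$\mathrm{tr}\,J\big(H_++(-1)^aH_-\big)=0 .$$

Expand the blocks in a family $f_s$ of the kind described in Lemma 2 of Appendix B. Put $c=c^++(-1)^ac^-$. The function

$$\sum_{s,t}c_{st}\,f_t(z')^\dagger J f_s(z)$$

is holomorphic in $z$ and antiholomorphic in $z'$. It vanishes for $z'=z$, and therefore vanishes identically.

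Lemma 2, applied in $z$, gives $\sum_tc_{st}f_t(z')^\dagger J=0$ for each $s$. Since $J$ is invertible, the same lemma applied in $z'$ gives $c=0$. Hence $H_+=-(-1)^aH_-$.

If $a$ were even, we would have $H=N(H_+-H_+^T)$. This has zero trace, contrary to (3.7). So $a$ is odd and $H_+=H_-$. ∎

At level 4, the three-point rule forces the two chiralities to appear with equal weight. The five-point rule then excludes this last possibility. The same holds throughout $1/5<b<2/5$, an interval that contains every value considered in [1].

More generally, let $2b\notin\mathbb Z$. The numbers $5b$ and $9b$ cannot both be integers. So at least one of $H_5$ and $H_9$ has no non-zero scaling limit of the form (5.3).

## VI. Conclusions

We have obtained the following results.

1. The correlation functions of the local DOS multiplet satisfy one exact sum rule, (3.2), for each odd number of points. The rules hold at all sizes and broadenings, on and off criticality.

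2. No non-zero scaling limit of the three-point function $H_3$ satisfies the KZ equation at a finite level. The question raised in [1] of what fixes the level therefore has a negative answer: no level makes this multiplet a Kac–Moody primary. For PSL($2|2$) this confirms the earlier objections [7–9]. It also excludes the GL($r|r$) model of [9,10], which was designed to escape them, with $M$ identified as the local DOS multiplet.

3. Neither descendants at the absorber nor spontaneous breaking of parity can rescue the GL($1|1$) model, at level 4 or at any other level with $2b\notin\mathbb Z$.

Several questions remain open. The sum rules involve the off-diagonal entries of $M$ and say nothing directly about the scalar moments $\mathbb E\prod_i\rho(x_i)^{q_i}$. We have therefore neither proved nor disproved the parabolic law (1.1), or the scalar formulae of [1,11,12] taken on their own. If those formulae are exact, the reason is not that $M$ is a Kac–Moody primary.

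Our results do not exclude conformal invariance. Nor do they cover theories in which $M$ is a sum of several different primaries. Any such proposal must reproduce (3.6) for all odd $p$.

## Appendix A: Monodromy

The systems (5.1) are related to exterior powers of the Burau representation, and the following lemma is a variant of Steinberg's theorem on reflection groups [18]. We give a direct proof.

**Lemma 1.** *If $2b\notin\mathbb Z$ and $pb\notin\mathbb Z$, the monodromy operators of (5.1), acting on $\bigoplus_m\mathrm{Sol}_m$, span $\bigoplus_m\mathrm{End}(\mathrm{Sol}_m)$.*

*Proof.* On $V$, the operator $\pi_{ij}=(1-P_{ij})/2$ is a projector of rank one. Let $\mathcal S$ be the space of local solutions of the flat system

$$\partial_i\phi=2b\sum_{j\neq i}\frac{\pi_{ij}}{z_{ij}}\,\phi,\qquad\phi(z)\in V.\tag{A1}$$

For an operator $X$, write $X^{(m)}$ for its action on the $m$-th exterior power as a derivation. Because $\pi_{ij}$ has rank one, $P_{ij}=1-2\pi_{ij}^{(m)}$ on $\Lambda^mV$. Hence

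$$\mathrm{Sol}_m=\prod_{i<j}z_{ij}^{-b}\;\Lambda^m\mathcal S .\tag{A2}$$

*Local monodromy.* The system (A1) is invariant under simultaneous permutation of points and components, so the braid group acts on $\mathcal S$. Pure braids act by monodromy.

Vary $\tau=z_i-z_{i+1}$ with the midpoint and the other points fixed. The exponents at $\tau=0$ are $0$ and $2b$, which do not differ by an integer. There are $p-2$ independent holomorphic solutions, with leading coefficients in $\ker\pi_{i,i+1}$. There is one further solution behaving as $\tau^{2b}$, with leading coefficient in the image of $\pi_{i,i+1}$. Each of these solutions is determined by its leading coefficient.

The elementary braid $T_i$ acts by $\phi(\tau)\mapsto P_{i,i+1}\phi(e^{i\pi}\tau)$. It fixes the holomorphic solutions and multiplies the last one by $-\zeta$, where $\zeta=e^{2\pi ib}$. Thus

$$T_i=1-(1+\zeta)e_i,\qquad T_i^2=1+(\zeta^2-1)e_i,\tag{A3}$$

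with $e_i$ an idempotent of rank one and $\zeta^2\ne1$.

*Irreducibility of $\mathcal S$.* On $V$ we have $\sum_{i<j}\pi_{ij}=p/2$, so solutions of (A1) are homogeneous of degree $pb$. The full twist therefore acts on $\mathcal S$ as the scalar $e^{2\pi ipb}\ne1$.

Let $E\subset\mathcal S$ be invariant under all the $e_i$, and hence under all braids. The $T_i$ are mutually conjugate. So either every $e_i$ annihilates $E$, or every $e_i$ has its image in $E$. The braid group then acts trivially on $E$ or on $\mathcal S/E$, respectively. Comparison with the full twist gives $E=0$ or $E=\mathcal S$.

By Burnside's theorem, the $e_i$ and the identity generate $\mathrm{End}\,\mathcal S$. The products of the $e_i$ span a non-zero ideal of this algebra, so they span all of it.

*Exterior powers.* Let $\mathfrak g$ be the Lie algebra generated by the $e_i$. For $X\in\mathfrak g$ and $e=e_i$,

$$[e,X]=eX-Xe,\qquad [e,[e,X]]=eX+Xe-2eXe,$$

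and $eXe$ is a multiple of $e$. Hence $eX\in\mathfrak g$. So $\mathfrak g$ contains all products of the $e_i$, and $\mathfrak g=gl(\mathcal S)$.

By (A2) and (A3), the pure braid $T_i^2$ acts on $\mathrm{Sol}_m$ as $\zeta^{-1}[1+(\zeta^2-1)e_i^{(m)}]$. The algebra spanned by the monodromy operators therefore contains $\bigoplus_mX^{(m)}$ for every $X\in gl(\mathcal S)$. The $\Lambda^m\mathcal S$ are irreducible and pairwise inequivalent representations of $gl(\mathcal S)$. The density theorem completes the proof. ∎

## Appendix B: Independence of the Blocks

**Lemma 2.** *Assume $2b\notin\mathbb Z$ and $pb\notin\mathbb Z$. For each $m$, choose a basis $\varphi_{m\mu}$ of $\mathrm{Sol}_m$ and finitely many rational maps $D_{m\alpha}$ that satisfy (5.2) and are linearly independent over $\mathbb C$. Put $f_s=D_{m\alpha}\varphi_{m\mu}$, with $s=(m,\alpha,\mu)$. If constant vectors $v_s\in\Lambda^aV$ satisfy*

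$$\sum_sv_s^\dagger f_s(z)=0$$

*on an open set, then all $v_s$ vanish.*

*Proof.* The relation persists under analytic continuation along pure braids, and the $D_{m\alpha}$ are single-valued.

Fix $m$, $\mu$ and any $\varphi\in\mathrm{Sol}_m$. By Lemma 1, some linear combination of monodromy operators sends $\varphi_{m\mu}$ to $\varphi$ and all other basis solutions to zero. Hence

$$\sum_\alpha v_{m\alpha\mu}^\dagger D_{m\alpha}(z)\,\varphi(z)=0 .$$

The values $\varphi(z)$ fill $\Lambda^mV$, so $\sum_\alpha v_{m\alpha\mu}^\dagger D_{m\alpha}(z)=0$ as an identity of rational functions. Replacing $z$ by $\sigma z$ and using (5.2) gives

$$\sum_\alpha v_{m\alpha\mu}^\dagger\,\sigma\,D_{m\alpha}(z)=0\qquad\text{for all }\sigma\in S_p .$$

Since $\Lambda^aV$ is irreducible, the permutations span all matrices on it. We may therefore replace $\sigma$ by $yy'^\dagger$, with $y$ and $y'$ arbitrary. This gives $\sum_\alpha(v_{m\alpha\mu}^\dagger y)\,D_{m\alpha}=0$. Linear independence then forces $v_{m\alpha\mu}^\dagger y=0$ for every $y$. ∎
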